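\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Setup}{\textsc{setup}}
\newcommand{\Read}{\textsc{read}}
\newcommand{\Delete}{\textsc{delete}}
\newcommand{\qr}{q_{\mathrm{r}}}
\newcommand{\qd}{q_{\mathrm{d}}}
\newcommand{\pt}[2]{\langle #1,#2\rangle}

\title{The complexity of secure deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of secure deletion in the cell probe model. A client with
$s$ bits of erasable memory keeps $n$ items on a server that remembers
everything it has ever stored. The client must read and delete items in such
a way that a later theft of its memory reveals nothing about the deleted
ones. Key trees achieve this with $O(\lg n)$ probes per operation. However,
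the known lower bound applies only to \emph{symbolic} schemes, which treat
keys and ciphertexts as indivisible and use a fixed list of primitives.

We remove this restriction. We prove that every scheme, under any
cryptographic assumption, needs amortised $\Omega(\lg(n/s)/\lg w)$ probes to
cells of $w$ bits. This is tight when a cell holds $w^{\Omega(1)}$ keys and
$s\le n^{1-\Omega(1)}$. We then consider $\kappa$-bit security in a random
oracle model in which the adversary can see whether the client has made a
given oracle call. Allowing polynomial preprocessing, we show that the
complexity there is $\Theta(\lg(n\kappa/s)/\lg((w/\kappa)\lg n))$ for every
cell size $w\ge\kappa$. The upper bound is a new scheme which is faster than
key trees by a factor of $\lg\lg n$ when a cell holds only one key.
\end{abstract}

\section{Introduction}

We study the cost of deleting data from a storage device that cannot be
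trusted to forget. Cloud servers, backup systems and flash drives may all
retain old copies of what was written to them. The standard remedy is to
encrypt the data and to erase the key from a small trusted memory~\cite{BL96}.
When items are to be deleted individually, there are too many keys for the
trusted memory and the keys must themselves be stored on the server. We then
have a data structure problem, known as \emph{erasable memory}~\cite{DFIJ99}
or \emph{forward secret encrypted RAM}~\cite{BDY21}.

Its classic solution is the key tree of Di~Crescenzo, Ferguson, Impagliazzo
and Jakobsson~\cite{DFIJ99}; see also~\cite{RRBC13}. The items are the leaves
of a balanced tree, each node has a key which encrypts its children, and the
client holds the root key. To delete an item the client replaces the keys on
the path to it. Each operation costs $O(\lg n)$ probes.

Bienstock, Dodis and Yeo~\cite{BDY21} proved a matching $\Omega(\lg n)$ lower
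bound in a symbolic model. In that model a cell holds a formal expression
built with specified primitives, such as encryption and pseudorandom
functions. Their theorem does not cover a scheme that erases part of a key or
encodes several keys together. Nor does it cover one that exploits number
theory or obfuscation. It therefore leaves open whether secure deletion is
inherently expensive, or only expensive for schemes built in a familiar way.

We settle this question by giving a tight lower bound that places no
restriction on what the cells contain or how they are computed. To our
knowledge it is the first lower bound for the problem outside the symbolic
model.

\subsection*{Previous cell probe lower bounds}

In the cell probe model~\cite{Yao81} memory is an array of $w$-bit cells and
an algorithm pays only for the cells it reads or writes. Fredman and
Saks~\cite{FS89} introduced the method of classifying cells by the time at
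which they were last written. P\u{a}tra\c{s}cu and Demaine~\cite{PD06}
obtained logarithmic bounds by measuring the information passed between
adjacent intervals of time. Clifford, Jalsenius and Sach~\cite{CJS15} follow a
long interval by a short gap, and keep the gap cheap by averaging over its
position. Our way of counting probes is taken from these works.

For cryptographic data structures the difficulty is that the task is trivial
without the security requirement, so the proof must produce an attack. Larsen
and Nielsen~\cite{LN18} did this for oblivious RAM, where the access pattern
has to be hidden. Boyle, Komargodski and Vafa~\cite{BKV24} did it for memory
checking, where the server may lie, and obtained a bound of
$\Omega(\lg n/\lg\lg n)$. Neither result applies here, since our access
pattern is public and our server is honest. We do, however, share
with~\cite{BKV24} the idea of running the client against outdated memory and
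extracting information from the outcome.

\subsection{Our Results}

Throughout, $\qr\ge1$ and $\qd\ge1$ are bounds on the expected amortised
number of probes per read and per deletion, and $q=\qr+\qd$. Items have $b$
bits. Preprocessing is free in our lower bounds, and reads may modify both the
server and the client. Section~\ref{sec:stale} gives the precise model.

\paragraph{Stale reads}
An adversary who has stolen the client's state can combine it with an old copy
of the server and attempt a read. We call this a \emph{stale read}. It must
fail on the items deleted since the copy was taken. If it succeeds on most
other items, then the state distinguishes the deleted items from the rest,
which a short state cannot do. This remains true when the old copy is patched
with a few recent writes. A genuine read must therefore touch cells of many
different ages.

\paragraph{Arbitrary schemes}
The direct form of this argument shows that the state and the patches must
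contain $\Omega(1)$ bits for each deletion. It gives our first theorem.

\begin{thm}[\textbf{Arbitrary schemes}]\label{thm:general}
Every secure scheme with $s$ bits of client state and cells of $w\ge\lg n$
bits, even for one-bit items, satisfies
\[
 \qr=\Omega\!\left(\frac{\lg(n/s)}{\lg(wq)}\right),
 \qquad\text{and hence}\qquad
 q=\Omega\!\left(\frac{\lg(n/s)}{\lg w}\right).
\]
\end{thm}

If $s\le n^{1-\varepsilon}$, and $w$ and $\qd$ are polylogarithmic, reads
therefore cost $\Omega(\lg n/\lg\lg n)$. The dependence on $w$ is necessary.
When keys of $w^{1-\varepsilon}$ bits give the required security, a key tree
of degree $w^{\varepsilon}$ uses $O(1+\lg n/\lg w)$ probes. In this range no
cryptographic assumption can improve on the key tree by more than a constant
factor.

\paragraph{Random oracle schemes}
Theorem~\ref{thm:general} is weaker when keys are so long that each fills a
cell. To handle this case we must show that deletions consume whole keys and
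not just bits. We do so for schemes whose security comes from a random oracle.
Call a scheme \emph{$\kappa$-secure} if it withstands computationally
unbounded adversaries that make $2^\kappa$ oracle queries, where each answer
carries a \emph{time stamp} saying when, if ever, the client first made the
same call. The scheme may encode its data and use the oracle in any way.

\begin{thm}[\textbf{Random oracle schemes}]\label{thm:rom}
Let $w,s\ge\kappa$, $b>\kappa$ and $n\le N\le 2^{\kappa/10}$. Every
$\kappa$-secure scheme that makes at most $N$ oracle calls during
preprocessing and the first $n$ operations satisfies
\[
 \qr=\Omega\!\left(\frac{\lg(n\kappa/s)}{\lg(q\,(w/\kappa)\lg N)}\right),
 \qquad\text{and hence}\qquad
 q=\Omega\!\left(\frac{\lg(n\kappa/s)}{\lg((w/\kappa)\lg N)}\right).
\]
\end{thm}

For $w,s=O(\kappa)$ and polynomial $N$ this is $\Omega(\lg n/\lg\lg n)$,
however large $\kappa$ is. The time stamps let the adversary confirm a guess
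at a string that the client has hashed. They are harmless in the usual
security proofs, such as that of Lemma~\ref{lem:links}, which show that an
erased key is never guessed. They are nevertheless a real hypothesis, and we
do not know how to prove Theorem~\ref{thm:rom} without them.

\paragraph{A matching upper bound}
The $\lg\lg n$ in the last bound cannot be removed, because preprocessing
makes it possible to beat the key tree.

\begin{thm}[\textbf{Upper bound}]\label{thm:upper}
For every $0<\varepsilon\le1$ there is a constant $c$ such that, whenever
$w\ge\kappa\ge c\lg n$, $4\kappa\le s\le n\kappa$ and $b\le2\kappa$, there is
a $\kappa$-secure scheme with
\[
 q=O\!\left(1+\frac{\lg(n\kappa/s)}{\lg((w/\kappa)\lg n)}\right).
\]
Its preprocessing writes $O(n^{1+\varepsilon})$ cells, and
$N=n^{O(1)}\le2^{\kappa/10}$.
\end{thm}

This is consistent with~\cite{BDY21}, since the scheme uses up precomputed
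tables and cannot support an unending sequence of overwrites at the same cost.
If preprocessing is charged to the operations and $w=\Theta(\kappa)$, a gap of
$\lg\lg n$ remains between Theorem~\ref{thm:rom} and the key tree.

\section{Stale reads}\label{sec:stale}

In this section we define the problem and relate the cost of a read to the
success of stale reads. Logarithms are binary and $[n]=\{1,\dots,n\}$. We
assume $n\ge200$, as the theorems are otherwise trivial.

\subsection{Notation for the problem}

The server has $2^w$ cells of $w$ bits each. The client has a \emph{state} of
$s\ge1$ bits. A \emph{scheme} consists of three randomised procedures.
$\Setup(x)$ takes items $x=(x_1,\dots,x_n)$ and initialises the server and the
state. The operations $\Read(i)$ and $\Delete(i)$ may probe the server and
change the state. They have unlimited scratch space, which is erased when they
finish. For every $x$ and every sequence of operations, each $\Read(i)$ that
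is not preceded by $\Delete(i)$ must return $x_i$ with probability at least
$0.99$. Deleting an item twice, or reading a deleted item, is permitted. A
forward secret encrypted RAM gives such a scheme, with deletion implemented by
writing zero.

Let $T=2\lfloor n/200\rfloor$. The only consequence of the amortised bounds
that we use is that, in any sequence of $T$ reads and $T$ deletions, the reads
make at most $\qr T$ probes and the deletions at most $\qd T$ probes in
expectation.

\begin{defn}[\textbf{Security}]\label{def:secure}
Fix a sequence of operations that contains $\Delete(d)$, and run it on
uniformly random items. The adversary receives the server's memory after
$\Setup$, the address and contents of every probe, the final state, and all
items except $x_d$. It outputs a list containing at most half of all $b$-bit
strings. The scheme \emph{withstands} the adversary if the list contains $x_d$
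with probability at most $0.6$.
\end{defn}

This is weaker than the usual requirement that two values of a deleted item be
indistinguishable. Indeed, an independent random string is in the list with
probability at most $1/2$, so a successful adversary tells $x_d$ from such a
string with advantage more than $0.1$.

For Theorem~\ref{thm:general} we call a scheme \emph{secure} if, for every
sequence and every $d$, it withstands the adversaries that assemble a memory
image from the probes and run $\Read$ once. Any efficient scheme that resists
non-uniform polynomial time adversaries is secure in this sense. The scheme
may use public parameters or oracles, which the adversary can use too.

For Theorems~\ref{thm:rom} and~\ref{thm:upper} the oracle is a uniformly
random function $H$ on a finite domain. When the adversary queries a point $z$
it receives $H(z)$ and the number of the first operation in which the client
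called $H(z)$, or is told that there is none. $\Setup$ has number zero. A
$\kappa$-secure scheme withstands, for every sequence and every $d$, all
adversaries that make at most $2^\kappa$ such queries.

\subsection{The hard distribution}

The items are uniformly random and there are $T$ \emph{rounds}. Round $t$
consists of $\Read(i_t)$ followed by $\Delete(d_t)$, where all $2T$ indices
are independent and uniform in $[n]$. From now on probabilities are taken over
this distribution, the coins of the scheme and any oracle. The bounds on cost,
error and security hold for each fixed sequence, and so also on average.

\subsection{An interval and a gap}

Let $\ell_0\ge1$ and $\beta\ge2$ be integers to be chosen later, and put
$\ell_j=\ell_0\beta^j$. Let $J$ be the largest $j$ with $\ell_j\le T/2$, or
zero if there is none. For $T/2<t\le T$ and $j\in[J]$ we divide the $\ell_j$
rounds before round $t$ into
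\[
 \text{the \emph{interval} }[\,t-\ell_j,\;t-\ell_{j-1}-1\,]
 \qquad\text{and the \emph{gap} }[\,t-\ell_{j-1},\;t-1\,].
\]
The interval contains at least $\ell_j/2$ deletions. We say that $(t,j)$ is a
\emph{hit} if the read in round $t$ probes a cell whose last write before
round $t$ took place in the interval. For fixed $t$ the $J$ intervals are
disjoint, so different hits involve different cells. Therefore
\begin{equation}\label{eq:hits}
 \qr T\;\ge\;\sum_{T/2<t\le T}\;\sum_{j\in[J]}\Pr[(t,j)\text{ is a hit}].
\end{equation}
We call $(t,j)$ \emph{slow} if more than $200q\ell_{j-1}$ probes are made in
its gap.

\begin{lem}\label{lem:slow}
For each $j\in[J]$, the average over $T/2<t\le T$ of
$\Pr[(t,j)\text{ is slow}]$ is at most $0.01$.
\end{lem}
\begin{proof}
A round belongs to at most $\ell_{j-1}$ of the $T/2$ gaps, and all rounds
together make at most $qT$ probes in expectation. The average expected number
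of probes in a gap is thus at most $2q\ell_{j-1}$. Now apply Markov's
inequality.
\end{proof}

\subsection{Reading across the interval}

Fix $t$ and $j$. The \emph{snapshot} $D$ is the server's memory at the start
of the interval. The \emph{summary} $K$ consists of the state at the start of
round $t$ and a list of the cells written in the gap, with their addresses and
their contents at the start of round $t$. If $(t,j)$ is slow we leave the list
empty. A list entry has $2w$ bits, so $K$ ranges over a fixed set of at most
$2^{m_j}$ values, where
\[
 m_j=s+600\,wq\,\ell_{j-1}.
\]

The \emph{stale read} of item $i$ runs $\Read(i)$ with fresh coins, from the
state in $K$, on a private copy of $D$ into which the list in $K$ has been
written. If it exceeds the worst-case running time or number of oracle calls
of a genuine read, it is stopped and returns zeros. An adversary who steals
the state at the start of round $t$ can compute $D$ and $K$, and so can
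perform stale reads. Let $p_{t,j}$ be the probability that the stale read of
an independent uniform index $i$ returns $x_i$.

\begin{lem}\label{lem:hit}
$\Pr[(t,j)\text{ is a hit}]\ge0.98-p_{t,j}-\Pr[(t,j)\text{ is slow}]$.
\end{lem}
\begin{proof}
Item $i_t$ has been deleted before round $t$ with probability at most
$T/n\le0.01$. The genuine read in round $t$ therefore returns $x_{i_t}$ with
probability at least $0.98$. Run the stale read of $i_t$ with the same coins.
If $(t,j)$ is not slow, the two memories differ only in cells last written in
the interval. If moreover it is not a hit, the genuine read probes none of
these cells and the two reads behave identically.
\end{proof}

\section{Proving the lower bounds}\label{sec:proofs}

By Lemma~\ref{lem:hit} it suffices to show that stale reads fail with constant
probability. We first state the two bounds we need and derive the theorems
from them.

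\subsection{Upper bounds on the success of stale reads}

\begin{lem}\label{lem:general}
For a secure scheme, if $\ell_j\ge16m_j$ then $p_{t,j}\le0.9$.
\end{lem}

\begin{lem}\label{lem:rom}
Let $r_j=\lceil4(m_j+7)/\kappa\rceil$. Under the hypotheses of
Theorem~\ref{thm:rom}, if $\ell_j\ge32\,r_j\lg N$ then $p_{t,j}\le0.9$.
\end{lem}

We prove Lemma~\ref{lem:general} in Section~\ref{sec:general} and
Lemma~\ref{lem:rom} in Section~\ref{sec:rom}. The second lemma in effect
measures the summary in keys, and charges only $O(\lg N)$ bits for each key.

\subsection{Summing over the intervals}

Suppose that $\ell_0$ and $\beta$ are such that $p_{t,j}\le0.9$ for all $t$
and $j$. By Lemmas~\ref{lem:slow} and~\ref{lem:hit}, for each $j$ the average
probability of a hit is at least $0.07$. Inequality~(\ref{eq:hits}) then gives
$\qr\ge0.035J$. Since $\ell_0\beta^{J+1}>T/2$ and $\qr\ge1$, we obtain
\begin{equation}\label{eq:main}
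 \lg(n/\ell_0)\;\le\;(J+1)\lg\beta+O(1)\;=\;O(\qr\lg\beta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\ell_0=s$ and $\beta=\lceil10^4wq\rceil$. Then
$m_j\le601wq\ell_{j-1}$, so $\ell_j\ge16m_j$ and Lemma~\ref{lem:general}
applies. The bound on $\qr$ is~(\ref{eq:main}). The bound on $q$ is immediate
if $q\ge\lg n$. Otherwise $q\le w$ and $\lg(wq)\le2\lg w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rom}]
Take $\ell_0=\lceil s/\kappa\rceil\le2s/\kappa$ and
$\beta=\lceil10^5q(w/\kappa)\lg N\rceil$. As $s\le w\ell_{j-1}$, we have
$m_j+7\le608wq\ell_{j-1}$ and hence $r_j\le2433(w/\kappa)q\ell_{j-1}$. Thus
$\ell_j\ge32r_j\lg N$ and Lemma~\ref{lem:rom} applies. The bound on $\qr$
again follows from~(\ref{eq:main}). For the bound on $q$ we may assume that
$q\le\lg n\le\lg N$.
\end{proof}

\section{Stale reads in arbitrary schemes}\label{sec:general}

In this section we prove Lemma~\ref{lem:general}. We begin by showing that a
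short message cannot single out many random indices. This will also be used in
Section~\ref{sec:rom}.

\begin{lem}\label{lem:select}
Let $e_1,\dots,e_k$ be independent and uniform in $[n]$, and jointly
independent of a random variable $P$. Let $Z$ be any random variable with at
most $2^h$ values, and let $i$ be uniform in $[n]$ and independent of all of
these. For every function $f$ with values in $[0,1]$,
\[
 \E f(P,Z,i)\;\le\;\frac1k\sum_{u\in[k]}\E f(P,Z,e_u)+\sqrt{\frac{h}{2k}}.
\]
\end{lem}
\begin{proof}
Write $I_u$ for the mutual information $I(e_u;P,Z)$. By independence,
\[
 \sum_{u\in[k]}I_u\;\le\;I(e_1,\dots,e_k;P,Z)
 \;=\;I(e_1,\dots,e_k;Z\mid P)\;\le\;h.
\]
By Pinsker's inequality, the total variation distance between $(P,Z,e_u)$ and
$(P,Z,i)$ is at most $\sqrt{I_u/2}$. Average over $u$ and use the concavity of
the square root.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:general}]
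Let $e_1,\dots,e_k$ be the indices deleted in the interval, so that
$k\ge\ell_j/2$. Let $P$ consist of $x$, $D$ and any oracles or public
parameters. It is independent of these indices. Let $f(P,K,i)$ be the
probability, over its coins, that the stale read of $i$ returns $x_i$. Then
$\E f(P,K,i)=p_{t,j}$ for a uniform $i$.

Consider the adversary who steals the state at the start of round $t$ and
outputs the result of the stale read of $e_u$. It finds the deleted item
$x_{e_u}$ with probability $\E f(P,K,e_u)$, which is therefore at most $0.6$.
Lemma~\ref{lem:select} with $Z=K$ gives
$p_{t,j}\le0.6+\sqrt{m_j/\ell_j}\le0.85$.
\end{proof}

\section{Stale reads in random oracle schemes}\label{sec:rom}

In this section we prove Lemma~\ref{lem:rom}. Fix $t$ and $j$ and write
$m=m_j$ and $r=r_j$. Note that $r\le\ell_j\le n\le N$ and that
$\kappa\ge10\lg n>70$.

The summary is now too long to serve as $Z$ in Lemma~\ref{lem:select}. We
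replace it by a list of fewer than $r$ strings that the client used before the
interval. To someone who knows the earlier execution, each such string can be
named with $\lg(2N)$ bits, whatever its length. The strings will be those that
the stale reads use but that cannot be guessed without the summary. To make
this precise we use a learner of heavy queries in the style of Impagliazzo and
Rudich~\cite{IR89} and Barak and Mahmoody~\cite{BM09}.

\subsection{The learner and the reader}

The \emph{past} $P$ consists of the items together with the operations, coins,
oracle calls and oracle answers that precede the interval, including those of
$\Setup$. It determines $D$ and is independent of the indices deleted in the
interval. Given $P$, the oracle is uniform on the points not yet called. We
may therefore assume that $H$ agrees on those points with a random function
$H'$ that is independent of $P$.

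We introduce formal \emph{item points} $\pt{i}{y}$, for $i\in[n]$ and
$y\in\{0,1\}^b$, outside the domain of $H$. Let $L$ contain the oracle points
called in the past and the $n$ item points $\pt{i}{x_i}$. Thus $|L|\le2N$.
Define
\[
 G(z)=\begin{cases}
  H(z)&\text{if $z\in L$ is an oracle point,}\\
  \textsf{yes}&\text{if $z\in L$ is an item point,}\\
  \bot&\text{if $z\notin L$.}
 \end{cases}
\]
Both $L$ and $G$ are determined by $P$.

The \emph{learner} knows $D$ and keeps a set $E$ of points, initially empty,
together with the values of $G$ on $E$. Put $\theta=2^{-\kappa/2}$. A point
$z\notin E$ is \emph{heavy} if the probability that $z\in L$ is at least
$\theta$, when $P$ is conditioned only on the value of $D$ and the values of
$G$ on the set $E$. To \emph{close} $E$, the learner repeatedly queries $G$ at
the lexicographically first heavy point and adds that point to $E$, until no
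point is heavy. We call these \emph{heavy queries}.

The \emph{reader} knows $D$ and $K$. For $i=1,\dots,n$ it performs the stale
read of $i$, obtains a result $y$ and emits the item point $\pt{i}{y}$. Let
$\rho$ denote its coins. Its oracle calls and item points form a sequence of
at most $U=n(N+1)$ points, and $U+1\le2N^2\le2^{\kappa/4}$.

We run the two together. First the learner closes $E$, and then the reader
starts. Whenever the reader's next point lies in $L\setminus E$, we call it a
\emph{surprise}. The learner adds it to $E$ and closes $E$ again, after which
the reader continues. The learner is told nothing else. In particular, the
final set $E$ is determined by $P$ and the sequence of surprises.

\subsection{Few surprises}

Let $M=\lceil4(N+r\kappa)/\theta\rceil$. We call a run \emph{regular} if it
has fewer than $r$ surprises and fewer than $M$ heavy queries.

\begin{lem}\label{lem:regular}
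The run is regular with probability at least $0.98$.
\end{lem}
\begin{proof}
The summary is correlated with the past, so we take a union bound over its
values. A \emph{plan} is a pair $(K^*,Q)$, where $K^*$ is a possible summary
and $Q\subseteq[U]$ is a set of at most $r$ positions. By the choice of $r$,
the number of plans is at most
\[
 2^m(U+1)^r\;\le\;2^{m+r\kappa/4}\;\le\;2^{r\kappa/2-7}.
\]

A plan is executed as follows. Close $E$ and start the reader with $D$, $K^*$
and $\rho$. When it produces a point $z$ at a position in $Q$, abort if
$z\in E$. Otherwise query $G(z)$ and abort if the answer is $\bot$. If it is
not, add $z$ to $E$ and close $E$. At every position, answer an oracle call
$z$ with $G(z)$ if $z\in E$ and $G(z)\ne\bot$, and with $H'(z)$ otherwise. The
plan \emph{succeeds} if it passes all positions in $Q$ without aborting.

Fix a plan, and fix $H'$ and $\rho$, which are independent of $P$. The
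execution is then a deterministic algorithm that sees $P$ only through $D$ and
its queries to $G$. Until it aborts, the set of points it has queried is
exactly $E$. Conditioning on its history is thus the same as conditioning on
$D$ and the values of $G$ on $E$. This has two consequences.

First, $E$ is closed whenever a position in $Q$ is reached, so that position
is passed with conditional probability less than $\theta$. A plan with $|Q|=r$
therefore succeeds with probability at most $\theta^r=2^{-r\kappa/2}$.

Second, each heavy query finds a new element of $L$ with conditional
probability at least $\theta$, and this can happen at most $2N$ times. Since
$M\theta\ge4N$, the Chernoff bound shows that the plan makes $M$ heavy queries
with probability at most
\[
 \Pr[\mathrm{Bin}(M,\theta)\le2N]\;\le\;e^{-M\theta/8}\;\le\;2^{-r\kappa/2}.
\]

Hence, with probability at least $1-2\cdot2^{-7}\ge0.98$, no plan with $|Q|=r$
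succeeds and no plan makes $M$ heavy queries. Suppose this holds. In the true
run, an oracle call that is neither in $E$ nor a surprise lies outside $L$,
where $H$ and $H'$ agree. If the true run had $r$ surprises, the plan formed
by $K$ and the first $r$ of their positions would reproduce it up to that
point and succeed. So it has fewer. The plan formed by $K$ and all their
positions then reproduces the whole run, which consequently has fewer than $M$
heavy queries.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:rom}}

If the run is regular, let $Z$ be the sequence of the lexicographic ranks in
$L$ of the surprises. Otherwise let $Z=\bot$. There are at most
$(2N)^r\le2^{2r\lg N}$ possible values of $Z$. When $Z\ne\bot$, the pair
$(P,Z)$ determines the final set $E$. We can therefore define
\[
 f(P,Z,i)=\begin{cases}
  1&\text{if $Z\ne\bot$ and $\pt{i}{x_i}$ is in the final set $E$,}\\
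  0&\text{otherwise.}
 \end{cases}
\]

\begin{lem}\label{lem:attack}
If $d$ is the index deleted in a given round of the interval, then
$\E f(P,Z,d)\le0.6$.
\end{lem}
\begin{proof}
We describe an adversary against $x_d$ that steals the state at the start of
round $t$. It computes $D$ and $K$ and simulates the joint run. Deciding which
points are heavy needs computation but no queries. For an oracle point $z$,
one query gives $H(z)$, and its time stamp shows whether $z\in L$. For an item
point $\pt{i}{y}$ with $i\ne d$, the adversary compares $y$ with $x_i$, which
it was given. Whenever the learner or the reader produces a point
$\pt{d}{y}$, the adversary adds $y$ to its list and proceeds as if
$G(\pt{d}{y})=\bot$. It stops after $M$ heavy queries, or if the simulated
values of $G$ become impossible.

The simulation is exact until $\pt{d}{x_d}$ first appears. So if
$f(P,Z,d)=1$, the list contains $x_d$. The number of queries and the length of
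the list are both at most
\[
 U+M\;\le\;2^{\kappa/4}+(4\kappa+5)\,2^{0.6\kappa}\;\le\;2^\kappa\;\le\;2^{b-1}.
\]
The claim now follows from $\kappa$-security.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rom}]
If the stale read of $i$ is correct, the reader emits $\pt{i}{x_i}\in L$. This
point is either in $E$ already or is a surprise, and in both cases it belongs
to the final set $E$. By Lemma~\ref{lem:regular},
$p_{t,j}\le\E f(P,Z,i)+0.02$ for a uniform $i$. Apply Lemma~\ref{lem:select}
to the $k\ge\ell_j/2$ indices deleted in the interval, with $h=2r\lg N$.
Together with Lemma~\ref{lem:attack} this gives
\[
 p_{t,j}\;\le\;0.02+0.6+\sqrt{\frac{2r\lg N}{\ell_j}}\;\le\;0.87.\qedhere
\]
\end{proof}

\section{The matching upper bound}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. We use a key tree when cells
are wide and a new construction when they are narrow.

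\subsection{Keys and links}

Keys are independent uniform strings of $2\kappa$ bits, and $H$ has outputs of
the same length. A \emph{link} from a key $k$ to a key or item $v$ is the pair
$(e,\;v\oplus H(k,e))$, where $e$ is a label used for no other link and items
are padded with zeros. Labels are drawn from a counter held by the client. Our
schemes write $n^{O(1)}$ links in all, so for large enough $c$ a label has at
most $\kappa$ bits and a link fits in $O(1)$ cells.

The client calls $H$ only to make or follow links. The directed graph of
links, the times of the calls, the addresses probed and all other stored data
will depend only on the sequence of operations. Such a graph is called a key
disclosure graph in~\cite{RRBC13}, and the following argument is standard.

\begin{lem}\label{lem:links}
Such a scheme is $\kappa$-secure if no deleted item is ever reachable from the
keys in the current state along the links written so far.
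\end{lem}
\begin{proof}
Fix the operations and call a link \emph{hidden} if its source key is not
reachable from the final state. Consider an ideal experiment in which the
second component of each hidden link is an independent uniform string, and the
corresponding point $(k,e)$ is treated as never having been called. It can be
coupled with the real experiment so that the two agree until the adversary
queries one of these points. In the ideal experiment the adversary's view is
independent of $x_d$ and of the unreachable keys. A label belongs to only one
link, so each query finds such a point with probability at most
$2^{-2\kappa}$. The adversary thus lists $x_d$ with probability at most
$1/2+2^{-\kappa}\le0.6$.
\end{proof}

For a parameter $B\ge2$, we divide the items evenly among
$\lfloor s/(4\kappa)\rfloor$ balanced trees of degree at most $B$ and height
$h=O(1+\lg(n\kappa/s)/\lg B)$. Every node has a \emph{value}. The value of a
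leaf is its item, and the value of an inner node is a key. The state holds the
values of the roots and the counter. Deleted leaves are marked, and deleting a
marked leaf does nothing.

If $w/\kappa\ge\lg n$ we use the key tree of~\cite{DFIJ99} with
$B=\min(n,\lfloor w/\kappa\rfloor)$. Each inner node stores links to the
values of its unmarked children, and these fit in $O(1)$ cells. A deletion
gives fresh values to the inner nodes on its path and rewrites their links.
Only current values of unmarked nodes are reachable, so Lemma~\ref{lem:links}
applies. Each operation makes $O(h)$ probes, which is within the bound of
Theorem~\ref{thm:upper}.

\subsection{Tables of subset keys}

Now suppose that $w/\kappa<\lg n$, and let
$B=\max(2,\lfloor(\varepsilon/4)\lg n\rfloor)$. It suffices to spend $O(1)$
amortised probes per level, although the links of a node no longer fit in
$O(1)$ cells. We precompute a key for every set of links that a node might
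wish to retain. Keys for all subsets of the children of a node were used for
broadcast encryption by Asano~\cite{Asano02}.

A \emph{table} has \emph{slot keys} $k_1,\dots,k_{2B}$ and a \emph{subset key}
$S_A$ for every $A\subseteq[2B]$. For each $A$ and each $a\in A$ it contains
links from $S_A$ to $k_a$ and from $S_A$ to $S_{A\setminus\{a\}}$. An inner
node with $n_v$ leaves below it receives a sequence of
$\lfloor n_v/B\rfloor+1$ tables. In each table but the last, every subset key
also has a link to the key $S_{[2B]}$ of the next table. There are $O(nh)$
tables, each with $O(B4^B)$ links, so $\Setup$ writes $O(n^{1+\varepsilon})$
cells.

An inner node has a current table, a set $A\subseteq[2B]$ and a count $u$ of
slots handed out, all recorded on the server. Its value is the key $S_A$ of
the current table. Every unmarked child holds a slot $a\in A$, and stores the
number $a$ and a link from $k_a$ to its own value. To \emph{open} a table we
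set $A=[2B]$ and $u=B$, give the $a$th child slot $a$ if it is unmarked, and
write these links. $\Setup$ opens the first table of every node.

\paragraph{Reading} We pass from the value $S_A$ of a node to the value of a
child by following two links, the first to $k_a$ and the second from it. A
read therefore makes $O(h)$ probes.

\paragraph{Deleting} We descend to the leaf, learning the values on the path,
and mark it. We then return to the root. At each inner node let $a$ be the
slot of the child on the path. There are two cases.
\begin{enumerate}
\item If $u<2B$, remove $a$ from $A$, follow the link to the new value $S_A$,
and increase $u$ by one. If the child is an inner node, give it the unused
slot $u$ and write a link from $k_u$ to its new value. This takes $O(1)$
probes.
\item If $u=2B$, recover the values of the other unmarked children, follow the
link to the next table and open it, using the new value of the child on the
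path if that child is an inner node. This takes $O(B)$ probes.
\end{enumerate}
Finally the new value of the root replaces the old one in the state. The
second case occurs only once in every $B+1$ deletions that update a node. The
tables therefore never run out, and the amortised cost is $O(h)$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $\lg B=\Omega(\lg\lg n)$ and $w/\kappa<\lg n$, the cost $O(h)$ is as
claimed. Both constructions make $n^{O(1)}$ oracle calls during preprocessing
and the first $n$ operations, which is at most $2^{\kappa/10}$ for large
enough $c$.

It remains to check the condition of Lemma~\ref{lem:links}. Let $R$ contain
the undeleted items and, for every inner node with current set $A$, the
following keys: the keys $S_{A'}$ with $A'\subseteq A$ and $k_a$ with $a\in A$
from its current table, and all keys from its later tables. The keys in the
state belong to $R$, and no precomputed table link leads out of $R$.

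Every other link starts at a slot key and was written when that slot was
handed out, which happens at most once. The value of a child changes, or the
child is marked, only in a deletion that passes through it. That deletion
either removes the child's slot from $A$ or abandons the table. A link from a
slot key in $R$ therefore leads to the current value of an unmarked child,
which is in $R$. So everything reachable from the state lies in $R$, and $R$
contains no deleted item.
\end{proof}

\end{document}
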